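# A digital interface for general Gaussian networks: When codes can be lifted from the discrete superposition model

Claude

*Autonomous unpublished manuscript*

*Abstract*—Anand and Kumar showed that the discrete superposition model approximates Gaussian relay, multicast and interference networks to within a gap independent of the channel gains, and that its codes can be lifted with a bounded loss. They left the case of general networks open. We show that the answer is governed by the ratio $\rho$ of the strongest gain to the weakest on a logarithmic scale. For every network on $M$ nodes, with cycles and arbitrary traffic allowed, codes can be transferred in both directions with a loss of $O(\rho M\log M)$ bits per message. The order $M\log M$ is optimal, even for one source and $\rho\le2$.

The dependence on $\rho$ cannot be removed. On a fixed acyclic graph with eleven nodes and three unicast messages, either capacity region can exceed the other by $\Omega(\sqrt\rho/\log^{3/2}\rho)$ bits. Hence both the bounded gap and the lifting property fail for general networks. The same construction shows that doubling the power of one node in a Gaussian network of fixed size can be worth arbitrarily many bits.

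*Index Terms*—approximate capacity, cooperation, discrete superposition model, edge removal, multiple unicast

## I. INTRODUCTION

Exact capacity regions are known for very few wireless networks. Avestimehr, Diggavi and Tse [2] proposed studying noiseless deterministic networks instead, and accepting an error that depends on the number of nodes but not on the channel gains. This paper asks how far that program can be carried when the topology and the traffic are unrestricted.

### A. Relay and interference networks

The discrete superposition model originates in the work of Bresler and Tse [3]. Anand and Kumar [1] proved that it approximates the capacity of a relay network with $M+1$ nodes to within $O(M\log M)$ bits, and that its codes can be lifted to the Gaussian network with a loss of $M(\log(6M-1)+10)$ bits. They obtained similar results for multicast and interference networks. Later work treated broadcast traffic [4], reduced the gap to the cut-set bound [5], and combined quantization with linear network codes [6].

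These results need either a nearly tight cut-set bound or a single hop. Neither is available when several sources send different messages over several hops. The concluding section of [1] leaves this case open, and we know of no later solution.

### B. General networks

Let $\rho$ be the ratio of the logarithms of the largest and smallest gains. For $M\ge11$ and large $\rho$, we prove that the worst gap between the two models, over $M$-node networks with ratio at most $\rho$, lies between

$$\Omega\big(\sqrt\rho/\log^{3/2}\rho\big)\quad\text{and}\quad O(\rho M\log M).$$

The upper bound extends the interface of [1] to arbitrary traffic, with the same order of loss, whenever $\rho$ is bounded. This covers the high SNR scaling in which all gains are multiplied by a large constant. It also covers gains of order $\mathrm{SNR}^{\alpha_{ij}}$ with fixed positive exponents. The lower bound answers the general question in the negative.

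For the upper bound, each model emulates the other. We run many copies of a code in parallel, as in [7], [8]. We correct received signals using sums of linear syndromes [9], computed over the air [10]. Gaussian noise is synthesized by dithered quantizers using the dyadic decomposition of [11]; see [12] for a related construction.

For the lower bound we use the cooperation facilitator of Noorzad, Effros and Langberg [13]. They showed that cooperation at a small rate $\delta$ gains order $\sqrt\delta$ on a Gaussian multiple access channel. There the total gain is bounded, so a bounded gap is not threatened. Much larger gains are known for specially designed discrete channels [14]. We obtain an unbounded gain in a Gaussian network, using the linear forms $u+qv$ and $u+v$ that arise in interference channels with integer gains [15], [16].

We do not know the optimal inputs for this network. Instead we compare an optimizer with its own conditional distributions, in the spirit of [17], [18]. Other ingredients are the copying of random variables [19], entropy sumset inequalities [20], and the logarithmic cost of dilation [16], [21].

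### C. Outline of the paper

Section II defines the models. Section III proves the upper bound and its optimality in $M$. Section IV proves the lower bound. Two elementary lemmas are in the appendix.

Notation: Logarithms are to base 2, and all implied constants are absolute. Underbars denote vectors. We write $[x]$ for the complex number $x$ with its real and imaginary parts truncated toward zero.

## II. MODELS FOR NETWORKS

### A. Gaussian networks

A network is a directed graph on $M\ge2$ nodes, without loops, with a nonzero gain $h_{ij}\in\mathbb C$ on each link. Node $j$ receives

$$y_j=\sum_{i\in\mathcal N(j)}h_{ij}x_i+z_j,$$

where $\mathcal N(j)$ is its set of in-neighbors and the noises are i.i.d. $\mathcal{CN}(0,1)$. Over a block of length $N$, each node satisfies $\sum_tE|x_i(t)|^2\le N$.

There are finitely many independent uniform messages. Each starts at one node and is demanded by a nonempty set of other nodes. A node's input may depend on its own messages and its past receptions. The capacity region under vanishing average error probability is $\mathcal C_G$. Put

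$$\lambda=\max\{1,\log\max|h_{ij}|\},\qquad \ell=\max\{1,\log\min|h_{ij}|\},\qquad\rho=\lambda/\ell .$$

### B. The discrete superposition model

We use the model of [1]. Let $n$ be the least nonnegative integer such that all real and imaginary parts of gains are less than $2^{n+1}$ in magnitude. The real and imaginary parts of an input lie in $\{a2^{-n}/\sqrt2:0\le a<2^n\}$, and node $j$ receives

$$y'_j=\sum_{i\in\mathcal N(j)}[[h_{ij}]x_i].$$

The capacity region for the same traffic is $\mathcal C_D$.

Let $\mathcal Q\subset\mathbb C$ be the square $[0,1/\sqrt2)^2$. For $x\in\mathcal Q$, let $\langle x\rangle$ be $x$ rounded down to the input alphabet. Rounding the input, the gain and the product costs at most $2\sqrt2$, $\sqrt2$ and $\sqrt2$ respectively, so

$$\big|h_{ij}x-[[h_{ij}]\langle x\rangle]\big|<6.\tag{1}$$

Let $\Delta_{G\to D}$ be the least $\gamma\ge0$ such that $\underline R\in\mathcal C_G$ implies $(\underline R-\gamma)^+\in\mathcal C_D$, coordinatewise. Define $\Delta_{D\to G}$ with the roles reversed. No lifting procedure can guarantee a loss smaller than $\Delta_{D\to G}$.

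## III. A DIGITAL INTERFACE FOR ARBITRARY TRAFFIC

*Theorem 3.1:* For every network and every traffic pattern,

$$\max\{\Delta_{G\to D},\Delta_{D\to G}\}=O(\rho M\log M).$$

Moreover, there is an absolute constant $C_0$ such that, if $\ell\ge C_0\log M$, each capacity region is contained in $1+O(M\log M/\ell)$ times the other. The new code uses the given code, unchanged, as an inner code.

In both models a received signal has average power $O(M^24^\lambda)$, so every achievable rate is at most $2\lambda+O(\log M)$. If $\ell<C_0\log M$, this is $O(\rho\log M)$ and there is nothing to prove. Otherwise every rate is $O(\lambda)$, and the second assertion implies the first. We therefore assume $\ell\ge C_0\log M$, with $C_0$ large, and prove the second.

### A. Side information and emulation

*Lemma 3.2:* In either model, with all other nodes silent, each of the following tasks takes $O(1+B/\ell)$ channel uses. The inputs have modulus less than 1, and the error probability tends to zero as $B\to\infty$.

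1. Each in-neighbor of $j$ holds an integer in $[0,2^B)$, and $j$ learns their sum.
2. Node $i$ holds $B$ bits, and all its out-neighbors learn them.

*Proof:* Choose a prime $Q\in[2^{\ell/2},2^{\ell/2+1}]$, and let $x^\circ$ be the center of $\mathcal Q$. For the first task, node $i$ sends a symbol $b_i\in\{0,\dots,Q-1\}$ as $x^\circ+20Mb_i/h_{ij}$. This point lies in $\mathcal Q$, and is rounded down in the discrete model. Node $j$ removes the known offset, divides by $20M$ and rounds. By (1) it always obtains $\sum_ib_i$ in the discrete model. In the Gaussian model it does so with probability at least $0.99$, independently in each use.

Each node writes its integer in base $\lfloor Q/M\rfloor$, using $O(1+B/\ell)$ digits. It encodes the digits with a common linear code over $\mathbb F_Q$ of rate at least $1/2$ and relative distance at least $0.1$. Such a code exists by the Gilbert–Varshamov bound. Node $j$ decodes the digitwise sum modulo $Q$. All digit sums are less than $Q$, so this gives the integer sum.

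The second task is done in the same way with the input $x^\circ+20Mb2^{-\ell}$. ∎

Say that model A *emulates* model B with overhead $\beta$ if the following holds for every fixed code for B, of length $N$. Using common randomness and inputs of modulus less than 1, the nodes of A can run $L$ copies of the code on independent uniform messages in $(1+\beta)NL+o(L)$ channel uses. Outside an event of probability $o(1)$ as $L\to\infty$, the result coincides with $L$ independent runs on B.

*Lemma 3.3:* In this case $\mathcal C_B\subseteq(1+\beta)\mathcal C_A$.

*Proof:* Take a code for B with error probability $\epsilon$. By Fano's inequality, a message of rate $R$ and its estimate at any of its destinations have mutual information at least $(1-\epsilon)NR-1$. Give each message a random outer codebook of length $L$, whose letters are independent uniform inner messages. Averaged over the codebooks, the $L$ copies carry independent uniform messages. Hence joint typicality decoding succeeds at every outer rate below this mutual information. Fix a good realization of the codebooks and the common randomness, and let $\epsilon\to0$ and $N\to\infty$. ∎

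### B. Lifting a coding scheme to the Gaussian network

*Lemma 3.4:* The Gaussian model emulates the discrete model with overhead $O(M\log M/\ell)$.

*Proof:* Let $\mathcal B$ be the set of vectors in $\mathbb Z[\imath]^L$ of norm at most $18M\sqrt L$. By Lemma 6.1, there is a prime $Q>|\mathcal B|$ with $\log Q=O(L\log M)$. No nonzero element of $\mathcal B$ is divisible by $Q$. A uniformly random additive map $\pi:\mathbb Z[\imath]^L\to\mathbb Z/Q$ therefore kills any given one with probability $1/Q$. Fix a $\pi$ that kills none. It is injective on the vectors of norm at most $9M\sqrt L$.

We emulate the $N$ time steps in order, so cycles cause no difficulty. In one step, all nodes simultaneously send their $L$ discrete inputs. By (1), with probability tending to one,

$$\|[\underline y_j]-\underline y'_j\|\le6M\sqrt L+\|\underline z_j\|+\sqrt{2L}\le9M\sqrt L.$$

Each in-neighbor $i$ of $j$ can compute $\pi([[h_{ij}]\underline x_i])$. These values add up to $\pi(\underline y'_j)$ modulo $Q$. By Lemma 3.2, node $j$ learns this sum in $O(1+L\log M/\ell)$ uses. It then knows $\pi([\underline y_j]-\underline y'_j)$ and recovers $\underline y'_j$. Serving the $M$ receivers in turn completes the step. ∎

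### C. Running a Gaussian code on the discrete network

*Lemma 3.5:* The discrete model emulates the Gaussian model with overhead $O(M\log M/\ell)$.

*Proof:* We again emulate one time step $t$ of all $L$ copies. Nodes without in-neighbors draw their noise from the common randomness.

*1) A coarse estimate:* Write $\underline x_i=\underline b_i/\sqrt2+\underline x_i^*$, with $\underline b_i\in\mathbb Z[\imath]^L$ and $\underline x_i^*\in\mathcal Q^L$. All nodes send $\langle\underline x_i^*\rangle$ simultaneously. Then each node in turn broadcasts $\underline b_i$. By the law of large numbers and Lemma 6.1, a fixed budget of $O(L\log(2+E|x_i(t)|^2))$ bits suffices with probability tending to one. By concavity, these budgets total $O(NL)$ bits per node over the $N$ steps. By (1), a node $j$ of in-degree $d$ now knows $\sum_ih_{ij}x_i$ to within $6d$ in every copy.

*2) Exact Gaussian noise:* Let $\varphi$ be the standard normal density. Let $\varphi_r$ equal, on each dyadic interval of length $2^{-r}$, the infimum of $\varphi$ there. The total variation of $\varphi$ is less than 1, so $\int(\varphi-\varphi_r)\le2^{-r}$. Now

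$$\varphi=\varphi_0+\sum_{r\ge1}(\varphi_r-\varphi_{r-1}).$$

Thus a standard normal variable is a uniform point of a random interval $[\alpha,\alpha+2^{-r})$, where $r\geq0$ and $\Pr(r>s)\le2^{-s}$.

Fix $j$, a copy, and either the real or the imaginary part. Let $a_i$ be that part of $\sqrt{2d}\,h_{ij}x_i$. For each $i\in\mathcal N(j)$, the common randomness supplies a fresh interval $(\alpha_i,r_i)$ and a fresh uniform $\omega_i\in[0,1)$. Put

$$c_i=\lceil2^{r_i}a_i-\omega_i\rceil,\qquad \hat a_i=\alpha_i+2^{-r_i}(c_i+\omega_i).$$

For any value of $a_i$, the difference $\hat a_i-a_i$ is uniform on the chosen interval. These differences are therefore i.i.d. standard normal and independent of the past. So $\sum_i\hat a_i/\sqrt{2d}$ has exactly the law of the required channel output.

*3) Delivering the sum:* Let $r^*=\max_ir_i$. To compute this output, node $j$ needs only the integer $K=\sum_i2^{r^*-r_i}c_i$. We have $|2^{-r^*}K-\sum_ia_i|\le d$, and node $j$ knows $\sum_ia_i$ to within $6d\sqrt{2d}$. Hence the residue of $K$ modulo $21M^22^{r^*}$ determines $K$.

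Node $i$ writes the residue of its own term in a field of $r^*+\lceil\log(21M^3)\rceil$ bits, and concatenates its $2L$ fields. Adding these integers produces no carries between fields. Also

$$Er^*\le\sum_{s\ge0}\min\{1,d2^{-s}\}\le\log d+3,$$

so the total length is $O(L\log M)$ with probability tending to one. Lemma 3.2 delivers the sum to each receiver in turn. ∎

Lemmas 3.3–3.5 prove Theorem 3.1.

### D. The dependence on the number of nodes

*Proposition 3.6:* There are single-source, single-destination networks with arbitrarily large $M$, with $\rho\le2$, and with $\Delta_{G\to D}\ge\frac12M\log M-O(M)$.

*Proof:* Let $K\ge4$ be a power of two and $G=K^K$. Use two layers of $K$ relays. The links from the source to the first layer, and from the second layer to the destination, have gain $G^2$. The gains between the layers are $G+\frac12\pm\frac14$, with signs from a Hadamard matrix.

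In the discrete model all second-layer nodes receive the same value, so the capacity is at most $2\log(KG)$.

The Gaussian capacity is at least $\min_\Omega\log\det(I+H_\Omega H_\Omega^\dagger)-O(M)$, where $H_\Omega$ is the gain matrix across the cut $\Omega$ [2], [5]. A cut crossed by a link of gain $G^2$ has value at least $4\log G$. The only other cut lies between the layers. Its matrix has largest singular value at least $KG$, and it stretches every vector with coordinate sum zero by $\sqrt K/4$. Thus every cut has value at least $2\log(KG)+(K-2)\log(K/16)$. ∎

In particular, the order of the capacity gap in [1, Theorem 3.2] is optimal.

## IV. FAILURE OF THE BOUNDED GAP FOR GENERAL NETWORKS

*Theorem 4.1:* There are constants $c,C>0$ and an acyclic graph on eleven nodes, with three unicast messages, with the following property. For all integers $\ell_0\ge4$ and $\Lambda\ge C\ell_0$, there are two assignments of positive integer gains, both with $\lambda=6\Lambda$ and $\ell_0-1\le\ell\le\ell_0$, such that

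$$\Delta_{G\to D}\ge\frac{c\sqrt\rho}{\log^{3/2}\rho}\ \text{ for the first,}\qquad \Delta_{D\to G}\ge\frac{c\sqrt\rho}{\log^{3/2}\rho}\ \text{ for the second.}$$

Since $\ell_0$ is arbitrary, the failure persists when every link has high SNR.

*Corollary 4.2:* For suitable gains on a fixed nine-node graph, with $\rho$ arbitrarily large, doubling the power of one node creates a gap of $\Omega(\sqrt\rho/\log^{3/2}\rho)$ between the new and old Gaussian capacity regions.

### A. The network

Let $J\ge13$ be an integer, to be chosen later. Let $\epsilon$ be the power of two with $1/(64J)<\epsilon\le1/(32J)$. Put

$$m=2^J,\qquad \mu=2-\epsilon,\qquad k=4/\epsilon,\qquad q=2^k,\qquad\kappa=2^{-12}m,\qquad h=2^{\Lambda+1}.$$

We assume $\Lambda\ge2k$. The links are as follows, where $p_i\le2^{\Lambda-1}$.

| Links | Gains |
|---|---|
| $1\to4,\ 1\to6,\ 2\to5,\ 2\to6,\ 7\to5,\ 8\to5,\ 9\to5$ | $2^{6\Lambda}$ |
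| $4\to10,\ 3\to11,\ 4\to11,\ 5\to11$ | $h$ |
| $5\to10$ | $qh$ |
| $6\to7,\ 6\to8,\ 6\to9$ | $p_1,\ p_2,\ p_3$ |

Node $i=1,2,3$ has a message $\mathcal M_i$. Node 10 demands $\mathcal M_1$ and $\mathcal M_2$, and node 11 demands $\mathcal M_3$. Node 6 is the facilitator. It can learn the first two messages, but it reaches node 5 only through the weak links $p_i$.

We attach two cooperation rates to each model. In the Gaussian model, put

$$\overline\delta=\log(1+p_1^2+p_2^2+p_3^2),\qquad\underline\delta=\log(1+\max_ip_i^2).$$

In the discrete model the $p_i$ are integers. Let $\nu$ be the number of triples $(\lfloor p_1\xi\rfloor,\lfloor p_2\xi\rfloor,\lfloor p_3\xi\rfloor)$ as $\xi$ ranges over the real inputs, and put $\overline\delta=\underline\delta=2\log\nu$. In both models, $\overline\delta$ is the capacity from node 6 to nodes 7, 8, 9 taken together.

### B. Reduction to an entropy problem

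Let $\mathcal A=\{a+\imath b:0\le a,b<2^\Lambda\}\subset\mathbb Z[\imath]$. For a pair $(u,v)$ of random vectors in $\mathcal A^N$ with law $P$, define

$$F(P)=H(u+qv)-\mu H(u+v),$$

$$\Phi(\delta)=\sup\{F(P)/N:\ N\ge1,\ I(u;v)\le N\delta\}.$$

Let $S$ be the maximum of $R_1+R_2+\mu R_3$ over the capacity region.

*Lemma 4.3:* In either model, for every $0\le\delta<\underline\delta$,

$$\Phi(\delta)-O(1)\le S-2\mu\Lambda\le\Phi(\overline\delta)+O(k).$$

*Proof of the upper bound:* Take a code of length $N$. For $i=3,4,5$, write

$$h\underline x_i=\underline w_i+2^\Lambda\underline b_i+\underline{\tilde x}_i,$$

where $\underline w_i\in\mathcal A^N$, $\underline b_i\in\mathbb Z[\imath]^N$, and the entries of $\underline{\tilde x}_i$ lie in $[0,1)^2$. The power constraint and Lemma 6.1 give $H(\underline b_i)=O(N)$. Put $u=\underline w_4$, $v=\underline w_5$ and $u'=\underline w_3$.

Node 10 receives $u+qv+2^\Lambda(\underline b_4+q\underline b_5)+\underline r$. In the discrete model, $\underline r$ has integer entries of size $O(q)$. In the Gaussian model, it is a function of the inputs with entries of size $O(q)$, plus noise independent of all inputs and messages. In both cases its mutual information with the inputs and messages is $O(kN)$. The chain rule gives

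$$I(\mathcal M_1,\mathcal M_2;\underline y_{10})\le H(u+qv)+O(kN).$$

The same argument applies at node 11, with a remainder of size $O(1)$. Since $(\mathcal M_3,u')$ is independent of $(u,v)$,

$$I(\mathcal M_3;\underline y_{11})\le H(u+v+u')-H(u+v)+O(N)\le2\Lambda N-H(u+v)+O(N).$$

Let $\omega_1$ consist of $\mathcal M_1$ and the noises at nodes 1 and 4. Let $\omega_2$ consist of $\mathcal M_2$ and the noises at nodes 2 and 5. Let $\underline y$ consist of the receptions at nodes 7, 8, 9. Then $u$ is a function of $\omega_1$, and $v$ is a function of $(\omega_2,\underline y)$. As $\omega_1$ and $\omega_2$ are independent,

$$I(u;v)\le I(\omega_1;\underline y\mid\omega_2)\le I(\underline x_6;\underline y)\le N\overline\delta.$$

Fano's inequality now gives the bound.

*Proof of the lower bound:* A link of gain $2^{6\Lambda}$ carries at least $12\Lambda-2>10\Lambda$ bits per use in either model. If nodes 1, 2, 7, 8, 9 take turns, each can send $2\Lambda$ bits per network use to its out-neighbors. Node 6 can then reach node 5 at any rate below $\underline\delta$. In the Gaussian model the best relay decodes and forwards. In the discrete model all three relays forward their receptions. Pipelining over many blocks makes the delays negligible.

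Fix a law $P$ with $I(u;v)\le N\delta$, and let $u'$ be independent and uniform on $\mathcal A^N$. Nodes 4, 5, 3 send $u/h$, $v/h$, $u'/h$. In the discrete model they round up to the input alphabet. Since $qh\le2^n$, the destinations then receive exactly $u+qv$ and $u+v+u'$. In the Gaussian model, rounding the outputs gives these vectors plus independent integer noise of entropy $O(N)$. Reducing modulo $2^{\Lambda+k+2}$ makes the alphabets finite. Call the resulting outputs $\tilde y_{10}$ and $\tilde y_{11}$.

We code over $L$ such blocks, using the covering and packing lemmas [22, Ch. 3]. Messages 1 and 3 have i.i.d. codebooks drawn from the laws of $u$ and $u'$. Each value of message 2 has a bin of $2^{L(I(u;v)+\gamma)}$ words drawn i.i.d. from the law of $v$, where $\gamma>0$ is small. With probability tending to one, node 6 finds a word in the bin that is jointly typical with the word of message 1. It sends the index of that word to node 5.

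Node 10 decodes message 1 and then the bin of message 2. At each decoder, the codewords of wrong messages are independent of the sequences against which they are tested. So decoding succeeds if

$$NR_1<I(u;\tilde y_{10}),\qquad NR_2+I(u;v)+\gamma<I(v;u,\tilde y_{10}),\qquad NR_3<I(u';\tilde y_{11}).$$

These conditions force $R_1,R_2\le2\Lambda$, so the strong links suffice. As $\gamma\to0$, we approach

$$N(R_1+R_2)=I(u,v;\tilde y_{10})\ge H(u+qv)-O(N),$$

$$NR_3=I(u';\tilde y_{11})\ge2\Lambda N-H(u+v)-O(N).$$

This proves the lower bound. ∎

The main step is to show that $\Phi$ is steep.

*Proposition 4.4:* There is an absolute constant $c_0\in(0,1]$ such that

$$\Phi(\delta')-\Phi(\delta)\ge\kappa(\delta'-\delta)\qquad\text{whenever }0\le\delta<\delta'\le\frac{c_0\Lambda}{m^2J^3}.$$

### C. Proof of Theorem 4.1 and Corollary 4.2

Choose the largest $J$ with $c_0\Lambda/(4^JJ^3)\ge3\ell_0$. If $C$ is large, then $J\ge13$ and $\Lambda\ge2k$. Moreover $\kappa=\Theta(\sqrt\rho/\log^{3/2}\rho)$ and $k=O(\log\rho)$. Put $p=2^{\ell_0}\ge16$.

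Suppose that one version of the network has $\overline\delta\le2\ell_0+2$, and that $\underline\delta$ for a second version exceeds this $\overline\delta$ by at least $\log(5/4)>1/4$. By Lemma 4.3 and Proposition 4.4, the second value of $S$ exceeds the first by at least

$$\Phi(\overline\delta+1/4)-\Phi(\overline\delta)-O(k)\ge\kappa/4-O(k)\ge\kappa/8,$$

provided $C$ is large. The weights in $S$ sum to less than 4, so the gap is at least $\kappa/32$. It remains to exhibit such pairs.

*1) The Gaussian network is better:* Take $(p_1,p_2,p_3)=(p,p,p)$. Then $\nu\le p/\sqrt2+1$, so $\nu^2\le\frac45(1+p^2)$. The Gaussian value of $\underline\delta$ is $\log(1+p^2)$.

*2) The discrete network is better:* Take $(p_1,p_2,p_3)=(p-1,p,p+1)$. The Gaussian value of $\overline\delta$ is $\log(3p^2+3)$. The gains are pairwise coprime, so the fractions $a/p_i$ in $(0,0.7]$ are all distinct. They are at least $(p+1)^{-2}$ apart, which exceeds the spacing of the inputs. The triple of outputs changes at each of them. Hence $\nu\ge2.1p-2$, and $\nu^2\ge\frac54(3p^2+3)$.

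*3) Doubling one power:* Delete nodes 8 and 9 and take $p_1=p$. Doubling the power of node 6 amounts to replacing $p$ by $\sqrt2p$. The Gaussian cooperation rate rises from $\log(1+p^2)$ to $\log(1+2p^2)$. ∎

### D. An informal argument

The following is motivation only. Good inputs have about $D=\Lambda/k$ separated digits, so that $u+qv$ reveals both inputs while $u+v$ has small entropy. Suppose we reveal $u+v$ plus a sum of $m$ independent copies of it. This lowers both entropies in $F$ by about $D/m$, a first difference of the entropy of iterated sums. Since $\mu>1$, it raises $F$. It also makes $u$ and $v$ dependent, but only by a second difference, about $D/m^2$. The ratio of benefit to cost is about $m$.

The proof must obtain this ratio for an unknown optimizer whose two inputs are already dependent.

### E. Proof of Proposition 4.4

Fix $N$. Let $(u,v)\sim P_*$ maximize $F-\kappa I(u;v)$ over all laws on $\mathcal A^N\times\mathcal A^N$, and put $I_*=I(u;v)$. We shall prove

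$$I_*\ge\frac{c_0\Lambda N}{m^2J^3}.\tag{2}$$

This implies the proposition. Indeed, let $P$ have mutual information $I_P\le N\delta$. Then $F(P_*)-F(P)\ge\kappa(I_*-I_P)$. Use $P_*$ on a fraction $(N\delta'-I_P)/(I_*-I_P)$ of many independent blocks, and $P$ on the rest. This fraction lies in $(0,1]$ by (2), and we approximate it from below by rationals. Per block, the mutual information is at most $N\delta'$, and $F$ approaches at least $F(P)+\kappa N(\delta'-\delta)$.

*1) Consequences of optimality:* Let $w$ be any finitely valued variable jointly distributed with $(u,v)$. Each conditional law given $w$ competes with $P_*$. Averaging over $w$ gives

$$\mu I(u+v;w)\le I(u+qv;w)+\kappa\big(I(u;v\mid w)-I_*\big),$$

and therefore

$$\mu I(u+v;w)\le I(u,v;w)+\kappa I(u;v\mid w).\tag{3}$$

For another competitor, let $d=\lfloor\Lambda/2k\rfloor$. Let all real coordinates of both vectors be independent and of the form $\sum_{j<d}a_jq^{2j}$, with independent uniform digits $0\le a_j<q$. The first linear form then determines both vectors, while each real coordinate of the sum has at most $(2q)^d$ values. So this law has

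$$F\ge2Nd\big(2k-\mu(k+1)\big)\ge4Nd\ge\epsilon\Lambda N/4.$$

Put $t_1=H(u+v)$ and $e_1=2t_1-H(u)-H(v)$. Since $H(u+qv)\le H(u)+H(v)$,

$$\epsilon t_1-e_1\ge F(P_*)\ge\epsilon\Lambda N/4+\kappa I_*.$$

Also $e_1\ge-2I_*$ and $\kappa\ge2$. We conclude that

$$t_1\ge\Lambda N/4,\qquad e_1\le\epsilon t_1,\qquad H(u+qv)\ge\tfrac74t_1.\tag{4}$$

*2) Nearly independent copies:* Draw $v_1$ from the law of $v$. Given $v_1$, draw $u_1,\dots,u_{3m}$ independently from the conditional law of $u$. Given all the $u_i$, draw $v_2,\dots,v_{3m}$ as independent conditional copies of $v_1$. Every pair $(u_i,v_j)$ has law $P_*$. The joint law is invariant under permutations of the $u_i$, and under permutations of the $v_j$.

The *total correlation* of a family is the sum of its entropies minus its joint entropy. Any $a$ of the $u_i$ have joint entropy at least $a(H(u)-I_*)$. Given all the $u_i$, the $v_j$ are independent, each with entropy at least $H(v)-3mI_*$. Hence a subfamily with at most $a$ variables of each kind has total correlation at most $a\theta$, where

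$$\theta=(3m+1)I_*.$$

The same bound holds for functions of disjoint parts of that subfamily. Lemma 6.2 therefore applies to such functions.

Let $f(a,b)$ be the entropy of a sum of $a$ distinct $u_i$ and $b$ distinct $v_j$. Put

$$t_a=f(a,a),\qquad e_a=2t_a-f(a,0)-f(0,a),\qquad g_a=t_{2a}-t_a.$$

In steps 2–5, $a\le m$ is a power of two and $\tau=2a\theta$. By (10), $e_a\ge-2\tau$.

Let $r$ divide $a$. For $1\le i\le a/r$, inequality (11) gives

$$f(a+r,a)-f(a,a)\le f(ir,a)-f((i-1)r,a)+\tau,$$

$$f(a+r,a+r)-f(a+r,a)\le f(a,ir)-f(a,(i-1)r)+\tau.$$

Averaging over $i$ and adding, we obtain

$$t_{a+r}-t_a\le\frac ra\,e_a+2\tau,\qquad\text{and in particular}\quad g_a\le e_a+2\tau.\tag{5}$$

*3) Summing the optimality condition:* Write $\underline u=(u_1,\dots,u_a)$, $\underline v=(v_1,\dots,v_a)$, and $\Sigma=\sum_{i\le2a}(u_i+v_i)$. Let $w$ be a function of the copies that determines $\Sigma$, and let $\eta\le1$ be a power of two. We claim that

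$$\mu g_a\le I(\underline u,\underline v;w)+\frac{\kappa}{\eta a}I(\underline u;\underline v\mid w)+2\eta e_a+7\tau.\tag{6}$$

Put $r=\max\{1,\eta a\}$. The chain rule gives

$$I(\underline u;\underline v\mid w)=\sum_{i,j\le a}I(u_i;v_j\mid w,u_{<i},v_{<j}).$$

So for some $0\le s<r$, the terms with $j=i+s$ sum to at most $I(\underline u;\underline v\mid w)/r$. For each $i\le a-s$, apply (3) to the pair $(u_i,v_{i+s})$ and the variable $w_i=(w,u_{<i},v_{<i+s})$. We sum these inequalities.

On the right side, the chain rule gives

$$\sum_iI(u_i,v_{i+s};w_i)\le I(\underline u,\underline v;w)+\tau.$$

Here we used that the terms $I(u_i,v_{i+s};u_{<i},v_{<i+s})$ sum to at most the total correlation of $(\underline u,\underline v)$.

For the left side, put $\sigma_i=u_i+v_{i+s}$. Then

$$\sum_iI(\sigma_i;w_i)\ge\sum_iI(\sigma_i;w\mid\sigma_{<i})\ge I\Big(\sum_i\sigma_i;\Sigma\Big)\ge t_{2a}-t_{a+s}.$$

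The last step holds because $\Sigma-\sum_i\sigma_i$ is a sum of $a+s$ copies of each kind.

Finally, $t_{a+s}-t_a\le\eta e_a+3\tau$. If $r=\eta a$, this follows from (10) and (5). Otherwise $s=0$, and it holds because the right side is always nonnegative. Since $\mu\le2$, (6) follows.

*4) The sums grow slowly:* In (6), take $\eta=\epsilon$ and $w=(\sum_{i\le2a}u_i,\sum_{i\le2a}v_i)$. Conditioning on a function of each side cannot increase mutual information. Hence

$$I(\underline u;\underline v\mid w)\le I(u_{\le2a};v_{\le2a})\le\tau.$$

Given $(\underline u,\underline v)$, the variable $w$ is equivalent to the two sums over $a<i\le2a$. Therefore

$$I(\underline u,\underline v;w)\le f(2a,0)+f(0,2a)-f(a,0)-f(0,a)+\tau=2g_a-e_{2a}+e_a+\tau.$$

Using $\mu=2-\epsilon$ and (5), we get

$$e_{2a}\le(1+3\epsilon)e_a+10\tau+2\kappa\theta/\epsilon\le(1+3\epsilon)e_a+O(Jm\theta).$$

Since $(1+3\epsilon)^J\le2$, iteration from (4) gives

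$$e_a\le2\epsilon t_1+O(J^2m\theta)\tag{7}$$

for all powers of two $a\le m$. Summing $g_a\le e_a+2\tau$ over the $J$ scales below $m$ yields

$$t_m\le\tfrac{17}{16}t_1+O(J^3m\theta).\tag{8}$$

*5) The growth nearly stops at scale $m$:* In (6), take $a=m$, $w=\Sigma$ and $\eta=2^{-10}$, so that $\kappa/(\eta m)=1/4$. We have $I(\underline u,\underline v;\Sigma)\le g_m+\tau$, and so

$$I(\underline u;\underline v\mid\Sigma)\le I(\underline u;\underline v)+I(\underline u,\underline v;\Sigma)\le g_m+2\tau.$$

Thus $(\mu-\frac54)g_m\le2\eta e_m+9\tau$. As $\mu\ge7/4$, inequality (7) gives

$$g_m\le2^{-7}\epsilon t_1+O(J^2m\theta).\tag{9}$$

*6) Dilation by $q$:* Split the copies into three groups, each with $m$ of either kind. Let $T_1,T_2,T_3$ be the group sums, and now put $\tau=3m\theta$. The $T_i$ are exchangeable, with $H(T_1)=t_m$ and $H(T_1+T_2)=t_m+g_m$. By (11) and (12), both $H(T_1+T_2+T_3)$ and $H(T_2-T_3)$ are at most $t_m+2g_m+\tau$.

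The variable $T_1+2T_2$ is a function of $(T_1,T_2)$, and also of $(T_1+T_2+T_3,\,T_2-T_3)$. Together these pairs determine all three $T_i$. By (13),

$$H(T_1+2T_2)+H(T_1,T_2,T_3)\le H(T_1,T_2)+2(t_m+2g_m+\tau).$$

Put $\psi_j=H(T_1+2^jT_2)-t_m$. Since $H(T_3\mid T_1,T_2)\ge t_m-\tau$, we obtain $\psi_1\le4g_m+3\tau$.

Apply (10) and (11) to $T_1$, $2^jT_2$ and $2^{j+1}T_3$. Multiplication by $2^j$ preserves entropy, so $\psi_{j+1}\le\psi_j+\psi_1+2\tau$. Hence $\psi_k\le k(4g_m+5\tau)$.

The sum $T_1+qT_2$ is a copy of $u+qv$ plus a function of the other copies. By (10), (8), (9) and $k=4/\epsilon=O(J)$,

$$H(u+qv)\le t_m+\psi_k+\tau\le\Big(\frac{17}{16}+\frac18\Big)t_1+O(J^3m\theta).$$

Comparison with (4) gives $\Lambda N/4\le t_1=O(J^3m\theta)=O(J^3m^2I_*)$. This is (2), and the proposition is proved. ∎

## V. CONCLUDING REMARKS

For arbitrary traffic, the discrete superposition model is a near-optimal interface as long as the link strengths are comparable on a logarithmic scale. Some such restriction is necessary. The gain-independent theorems of [1] therefore depend on the special traffic patterns they treat. Corollary 4.2 also limits other approaches: no approximation whose value moves by a bounded amount when one power is doubled can be within a bounded gap for all networks.

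We have not determined the exact growth of the worst-case gap. For fixed $M\ge11$ it lies between $\rho^{1/2-o(1)}$ and $O(\rho)$. Closing this range appears related to the edge removal problems studied in [23]. Our example relies on addition being performed by the channel, and it does not settle those problems for wired networks.

## VI. APPENDIX

### A. Integer vectors under a power constraint

*Lemma 6.1:* A random vector in $\mathbb Z[\imath]^L$ with mean square norm at most $B^2L$ has entropy $O(L\log(2+B))$. The same bound holds for the logarithm of the number of vectors of norm at most $B\sqrt L$.

*Proof:* The weights $2^{-|b|^2/(1+B^2)}$ on $\mathbb Z[\imath]$ sum to $O(1+B^2)$. Normalize them, and bound the entropy by the cross entropy with the resulting product law. For the count, apply this to the uniform distribution on the ball. ∎

### B. Sums of nearly independent variables

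For independent variables the following inequalities are standard [20].

*Lemma 6.2:* Let $A,B,D$ be finitely valued variables in an abelian group, with total correlation at most $\tau$. Then

$$H(A)\le H(A+B)+\tau,\tag{10}$$

$$H(A+B+D)+H(B)\le H(A+B)+H(B+D)+\tau,\tag{11}$$

$$H(A-D)+H(B)\le H(A+B)+H(B+D)+\tau.\tag{12}$$

*Proof:* Inequality (10) follows from $H(A+B)\ge H(A\mid B)$. If $W$ is a function of $U$ and also a function of $V$, then $H(W)\le I(U;V)$, that is,

$$H(W)+H(U,V)\le H(U)+H(V).\tag{13}$$

For (11), take $W=A+B+D$, $U=(A+B,D)$ and $V=(A,B+D)$. For (12), take $W=A-D$, $U=(A,D)$ and $V=(A+B,B+D)$. In both cases $H(U,V)=H(A,B,D)\ge H(A)+H(B)+H(D)-\tau$, and subadditivity on the right side of (13) finishes the proof. ∎
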